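\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[A short proof of Vo's theorem]{A short proof of Vo's theorem on closed geodesics of cusped hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30F10. Secondary: 30F35, 53C22}
\keywords{closed geodesics, self-intersections, hyperbolic surfaces}

\begin{abstract}
On a finite type hyperbolic surface with a cusp, consider the shortest closed geodesics among those with at least $k$ self-intersections. Vo proved that, for large $k$, they have exactly $k$ self-intersections and are obtained from a simple loop by adding $k$ turns about a cusp. We give a short proof, based on one counting estimate and the Ptolemy relation, with a threshold for $k$ in closed form.
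\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an orientable complete hyperbolic surface of finite type with non-abelian fundamental group, possibly of infinite area. Among the closed geodesics of $X$ that cross themselves at least $k$ times, choose one of least length, $\gamma_k$. The question is whether $\gamma_k$ can have more than $k$ crossings, and what it looks like.

Buser \cite[Theorem 4.2.4]{Buser} showed that $\gamma_1$ is a figure eight. For general $k$, Basmajian \cite{Bas93} bounded the number of crossings in terms of $k$ and the topology of $X$. Erlandsson and Parlier \cite{EP} gave a universal bound that is linear in $k$, and the bound $k+O(\log k)$ when $X$ has a cusp. Vo \cite{Vo} then settled the cusped case for all large $k$. Her result is an essential step in the theorem of Basmajian, Parlier and Vo \cite{BPV} on the least length of $\gamma_k$ over all surfaces. Shen \cite{Shen} found another way to compute that least length, but it does not describe $\gamma_k$ on a given surface.

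The purpose of this note is to give a short proof of Vo's theorem.

\begin{theorem}[Vo]\label{Main}
Suppose that $X$ has a cusp. There is a constant $K(X)$ with the following property. If $k\ge K(X)$ and $\gamma_k$ has least length among the closed geodesics with at least $k$ self-intersections, then
\begin{enumerate}[label=\upshape(\arabic*)]
\item the self-intersection number of $\gamma_k$ equals $k$,
\item the free homotopy class of $\gamma_k$ is that of $\kappa*\tau^k$, where $\tau$ goes once around a cusp and $\kappa$ is a simple loop which is neither contractible nor freely homotopic to $\tau$.
\end{enumerate}
\end{theorem}

As in \cite{Vo}, the constant is explicit. Let $\sys(X)$ be the systole length, and let $d(X)$ be the least length of a geodesic arc that joins a closed horocycle of length one to itself and is orthogonal to it at both ends. We show that one can take
\[
K(X)=\frac{10^{12}\,e^{d(X)}}{\min\{\frac12,\sys(X)\}^{6}}.
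\]
This also gives the uniform version of the theorem for surfaces of finite area.

\begin{corollary}\label{Uniform}
Let $X$ be a cusped surface of finite area and Euler characteristic $\chi$, and suppose that $\sys(X)\ge s$, where $0<s\le\frac12$. Then conclusions \textup{(1)} and \textup{(2)} hold for all $k\ge 4\cdot10^{13}\chi^2s^{-6}$.
\end{corollary}

Vo's proof compares $\gamma_k$ with curves obtained from it by three cut and paste constructions, and it has to keep track of the crossings that each one creates or destroys. The proof below needs none of these constructions. We place a cusp at infinity and represent a geodesic by a matrix with trace $t$ and lower left entry $c$. For a suitable choice, the number of crossings is at most $t/c$ plus a small error. This forces the entry $c$ of $\gamma_k$ to be less than $\sqrt2$ times the smallest possible value. In that range the Ptolemy relation determines the shape of the geodesic, and the number of crossings is exactly $\lfloor t/c\rfloor$.

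Several ingredients come from earlier work. The test curves, which follow a shortest arc and then wind about a cusp, are Basmajian's \cite{Bas13}, as is the count of crossings in a cusp by means of horizontal translates. Cutting a geodesic into short pieces in order to count crossings is standard \cite{EP,BPV}. Thick-thin decompositions that depend on the curve appear in \cite{BPV} and in the work of Shen and Wang \cite{SW}. In particular, Shen and Wang observed that a geodesic of length $L$ reaches depth $L/4$ at most once, and we use the same depth. Their bound on the remaining crossings is valid for all surfaces and has order $L^2e^{L/2}$, which is too large for our purpose. Allowing the constant to depend on the systole, we obtain the order $L^2e^{L/4}$. The Ptolemy relation for horocycles is due to Penner \cite{Penner}. The results just mentioned are reproved in the form that we need.

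Section \ref{Prelim} describes the geodesics for which $c$ is small. Section \ref{Proof} contains the counting estimate and the proof of Theorem \ref{Main}. Corollary \ref{Uniform} and a few remarks are in Section \ref{Last}.

\section{Preliminary computations}\label{Prelim}

From now on $X$ has a cusp. Closed geodesics are primitive and unoriented. A \emph{self-intersection} of $\gamma$ is an unordered pair of distinct parameters with the same image, and $i(\gamma,\gamma)$ is the number of these pairs. The self-intersections of a closed geodesic are transverse. Apart from elementary hyperbolic geometry, we use one classical fact \cite{FHS}: if a closed geodesic $\gamma$ is freely homotopic to a curve whose only multiple points are $m$ transverse double points, then $i(\gamma,\gamma)\le m$.

Write $X=\mathbb H/\Gamma$, where $\mathbb H$ is the upper half-plane and $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ is discrete and has no elliptic elements. To \emph{normalize} at a parabolic fixed point is to conjugate $\Gamma$ so that this point is $\infty$ and its stabilizer is generated by $T\colon z\mapsto z+1$. Given a normalization and $g=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, put
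\[
c(g)=|c|,\qquad t(g)=|a+d|.
\]
Thus $c(g)=0$ exactly when $g\in\langle T\rangle$. For the other elements,
\begin{equation}\label{Height}
\im gz=\frac{\im z}{|cz+d|^2}\le\frac1{c(g)^2\im z}.
\end{equation}
If $g$ is hyperbolic with translation length $\ell(g)$, then $t(g)=2\cosh(\ell(g)/2)$. Solving $gz=z$ shows that its axis is a semicircle of Euclidean diameter
\begin{equation}\label{Width}
w(g)=\frac{\sqrt{t(g)^2-4}}{c(g)}=\frac{2\sinh(\ell(g)/2)}{c(g)}<\frac{t(g)}{c(g)}.
\end{equation}

Let $g\notin\langle T\rangle$. After replacing $g$ by $g^{-1}$ if necessary, we can write it as a matrix with $c>0$ and $t=a+d>0$, and we do so whenever we multiply $g$ by a power of $T$. Then
\begin{equation}\label{Twist}
T^ng\ \text{ has lower left entry $c$ and trace $t+nc$}\qquad(n\in\mathbb Z).
\end{equation}
None of these traces lies in $(-2,2)$. This gives the well-known bound $c\ge4$, and also
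\begin{equation}\label{Remainder}
t=mc+r\quad\text{with}\quad m=\lfloor t/c\rfloor\quad\text{and}\quad 2\le r<c.
\end{equation}

Let $c_0\ge4$ be the least non-zero value of $c(g)$ over all normalizations. The horoball $\{\im z>1\}$ is at distance $2\log c(g)$ from its image under $g$, and only finitely many orthogonal arcs of bounded length join a closed horocycle to itself. So the minimum exists, and $c_0=e^{d(X)/2}$.

For a parabolic fixed point $\xi$ and $y\ge1$, let $B_\xi(y)$ be the horoball that becomes $\{\im z>y\}$ when we normalize at $\xi$. Let $\mathcal B(y)\subset X$ be the union of the projections of these horoballs. The horoballs $B_\xi(1)$ are pairwise disjoint. Indeed, if we normalize at one fixed point and $P$ generates the stabilizer of another one, $\xi$, then $B_\xi(1)$ is a disk of Euclidean diameter $1/c(P)\le\frac14$ tangent to the real line.

\begin{lemma}\label{Ptolemy}
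If $0<c(g)<\sqrt2\,c_0$, then the vertical line $V$ from $g\infty$ to $\infty$ projects to a simple arc in $X$.
\end{lemma}

\begin{proof}
A non-trivial element that preserves $V$ would be elliptic or lie in $\langle T\rangle$, and neither is possible. So if the projection is not simple, then $V$ crosses $hV$ for some $h\in\Gamma$. The endpoints $h\infty$ and $hg\infty$ of $hV$ are then finite and lie on opposite sides of $g\infty$, whence
\[
|h\infty-hg\infty|=|h\infty-g\infty|+|g\infty-hg\infty|.
\]
For $f,f'\notin\langle T\rangle$, a direct computation gives $|f\infty-f'\infty|=c(f^{-1}f')/(c(f)c(f'))$. Substituting and clearing denominators, we obtain the Ptolemy relation
\[
c(g)^2=c(h^{-1}g)\,c(hg)+c(g^{-1}hg)\,c(h).
\]
The four factors on the right are non-zero. Hence $c(g)^2\ge2c_0^2$, a contradiction.
\end{proof}

\begin{lemma}\label{Corkscrew}
Suppose that $0<c(g)<\sqrt2\,c_0$ and $m=\lfloor t(g)/c(g)\rfloor\ge1$. Then $g$ is primitive and hyperbolic, and its closed geodesic $\gamma$ has exactly $m$ self-intersections. Moreover, $\gamma$ is freely homotopic to $\kappa*\tau^m$, with $\kappa$ and $\tau$ as in Theorem \ref{Main}.
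\end{lemma}

\begin{proof}
Write $c,t,w$ for $c(g),t(g),w(g)$. The element $g$ is hyperbolic because $t\ge c\ge4$. If $g=h^n$ with $n\ge2$, then $g$ and $h$ have the same axis, and \eqref{Width} gives $c\ge n\,c(h)\ge2c_0$. So $g$ is primitive.

\smallskip
\noindent\emph{There are at least $m$ self-intersections.}
Let $A$ be the axis of $g$. By \eqref{Height}, the arc of $A$ above height $1/c$ is disjoint from its image under $g$, so it injects into the parameter circle $A/\langle g\rangle$ of $\gamma$. By \eqref{Width} and \eqref{Remainder},
\[
w^2=\frac{(mc+r)^2-4}{c^2}\ge m^2+\frac{4m}{c}.
\]
For $j=1,\dots,m$, the semicircle $A$ therefore has a horizontal chord of length $j$, at height $\frac12\sqrt{w^2-j^2}\ge\sqrt{m/c}>1/c$. The endpoints of this chord differ by $T^j$. These chords give $m$ distinct self-intersections.

\smallskip
\noindent\emph{There are at most $m$ self-intersections.}
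Put $u=g^{-1}\infty=-d/c$ and $v=g\infty=a/c$. Then $v-u=t/c$ lies strictly between $m$ and $m+1$, by \eqref{Remainder}. The element $g$ maps the vertical line over $u$ to the vertical line over $v$, exchanging top and bottom. The two lines thus project to one arc $\delta$, which is simple by Lemma \ref{Ptolemy}. Both ends of $\delta$ run straight into the cusp. So we can fix $Y>1$ such that $\delta$ meets the neighborhood $N=\{\im z\ge Y\}/\langle T\rangle$ only in the projections of the rays $\{u\}\times[Y,\infty)$ and $\{v\}\times[Y,\infty)$.

Starting at $z_0=(u,Y+1)$, follow the Euclidean segment to $(v,Y)$, and then descend vertically to $gz_0$. This path projects to a loop representing $g$. The slanted part projects injectively into $N$, since its height is strictly decreasing. The vertical part projects to a subarc of $\delta$, which meets $N$ only in its initial point and in the projection of $\{u\}\times[Y,Y+1]$. The multiple points of the loop therefore occur exactly where the slanted part crosses the vertical lines over $u+1,\dots,u+m$. These are $m$ transverse double points, so $i(\gamma,\gamma)\le m$.

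\smallskip
\noindent\emph{The homotopy class.}
Apply the same construction to $g_0=T^{-m}g$. This leaves $u$, $\delta$ and $z_0$ unchanged and replaces $v$ by $v-m\in(u,u+1)$. The result is a simple loop $\kappa$ representing $g_0$. Let $\tau$ be the horocycle through its base point, which represents $T$. Since $g=T^mg_0$, the geodesic $\gamma$ is freely homotopic to $\kappa*\tau^m$. Finally, $c(hT^jh^{-1})=|j|\,c(h)^2$ is either zero or at least $c_0^2\ge4c_0$, whereas $c(g_0)=c$. So $\kappa$ is not freely homotopic to $\tau^j$ for any $j\in\mathbb Z$.
\end{proof}

\section{The proof of Theorem \ref{Main}}\label{Proof}

Set
\[
\varepsilon=\min\{\tfrac12,\sys(X)\},\qquad
K(X)=\frac{10^{12}c_0^2}{\varepsilon^6},\qquad
E(L)=\frac{14L^2e^{L/4}}{\varepsilon^2}.
\]
The next lemma applies to every closed geodesic, whether or not it is shortest.

\begin{lemma}\label{Count}
Let $\gamma$ be a closed geodesic of length $L$. There are a normalization and an element $g\in\Gamma$ representing $\gamma$ such that
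\[
i(\gamma,\gamma)\le\frac{t(g)}{c(g)}+E(L).
\]
\end{lemma}

\begin{proof}
Put $H=e^{L/4}$. We count the self-intersections inside and outside $\mathcal B(H)$ separately.

\smallskip
\noindent\emph{Inside $\mathcal B(H)$.}
A \emph{strand} is a maximal subarc of $\gamma$ in $\mathcal B(1)$. In a suitable normalization, it lifts to the part above height $1$ of the axis $A$ of an element $g$ representing $\gamma$. A strand that reaches $\mathcal B(H)$ has length greater than $2\log H=L/2$, so at most one strand does so. If none does, there is nothing to count, and we choose any normalization and any $g$ representing $\gamma$. Otherwise we choose them to fit this strand. Each self-intersection in $\mathcal B(H)$ then comes from a pair of points $z,z+j\in A$, where $j$ is a positive integer. There is at most one pair for each $j$, and there is none unless $j<w(g)$. By \eqref{Width}, this gives fewer than $t(g)/c(g)$ self-intersections.

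\smallskip
\noindent\emph{Outside $\mathcal B(H)$.}
We first claim that if $z\in\mathbb H$ projects outside $\mathcal B(H)$, then
\begin{equation}\label{Orbit}
\#\{h\in\Gamma:\dist(z,hz)<\varepsilon\}\le3H.
\end{equation}
A non-trivial $h$ in this set is parabolic, because $\varepsilon\le\sys(X)$. Normalizing at its fixed point $\xi$, we have $h=T^j$ and
\[
\frac{|j|}{\im z}=2\sinh\frac{\dist(z,hz)}2<2\sinh\frac14<1.
\]
So $z\in B_\xi(1)$, which determines $\xi$, and $|j|<\im z\le H$. The set thus has at most $2H+1\le3H$ elements, as claimed.

Since $L\ge\varepsilon$, we can cut the parameter circle of $\gamma$ into at most $3L/\varepsilon$ half-open intervals, each shorter than $\varepsilon/2$. Let $(I,J)$ be an ordered pair of them, possibly equal, and suppose that $I\times J$ contains a self-intersection outside $\mathcal B(H)$. Lift $\gamma|_I$ and $\gamma|_J$ to segments $\sigma$ and $\sigma'$ that cross at a point $z$ over this self-intersection. Every self-intersection in $I\times J$ comes from a crossing of $\sigma$ with $h\sigma'$ for some $h\in\Gamma$. Each $h$ gives at most one crossing, and if it gives one, then
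\[
\dist(z,hz)\le\ell(\sigma)+\ell(\sigma')<\varepsilon.
\]
By \eqref{Orbit}, $I\times J$ contains at most $3H$ self-intersections. Summing over ordered pairs counts each self-intersection twice, so the number outside $\mathcal B(H)$ is at most
\[
\frac12\Bigl(\frac{3L}{\varepsilon}\Bigr)^2\cdot3H<E(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $k\ge K(X)$ and $L=\ell(\gamma_k)$. Take a normalization and an element whose lower left entry is $c_0$. By \eqref{Twist}, we can multiply it by a power of $T$ so that its trace lies in $[kc_0,(k+1)c_0)$. By Lemma \ref{Corkscrew}, it then represents a closed geodesic with $k$ self-intersections. As $\gamma_k$ is no longer than this geodesic,
\begin{equation}\label{Upper}
2\cosh(L/2)<(k+1)c_0.
\end{equation}
In particular $e^{L/2}<R$, where $R=2kc_0$. Using $\log R\le\frac{12}{e}R^{1/12}$ and $k\ge K(X)$, we get
\[
E(L)\le\frac{56\sqrt R\,(\log R)^2}{\varepsilon^2}
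\le\frac{1120R^{2/3}}{\varepsilon^2}
\le1800\,k\Bigl(\frac{c_0^2}{\varepsilon^6k}\Bigr)^{1/3}<\frac k4.
\]

Now represent $\gamma_k$ by the element $g$ given by Lemma \ref{Count}, and write $c=c(g)$ and $t=t(g)=2\cosh(L/2)$. Then $t/c\ge k-E(L)>3k/4$. Together with \eqref{Upper}, this yields
\[
c<\frac{4(k+1)}{3k}\,c_0<\sqrt2\,c_0.
\]
So Lemma \ref{Corkscrew} applies to $g$. It shows that $\gamma_k$ has exactly $m=\lfloor t/c\rfloor$ self-intersections, so that $m\ge k$, and that $\gamma_k$ is freely homotopic to a curve $\kappa*\tau^m$ of the required kind.

By \eqref{Twist}, the lemma also applies to $T^{k-m}g$. This element represents a closed geodesic with $k$ self-intersections, and its trace is $t-(m-k)c$. If $m>k$, that geodesic is shorter than $\gamma_k$, which is impossible. Hence $m=k$, and both (1) and (2) follow.
\end{proof}

\section{Corollary and remarks}\label{Last}

\begin{proof}[Proof of Corollary \ref{Uniform}]
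By \eqref{Height}, the horoball $\{\im z>1/c_0\}$ is disjoint from its images under the elements outside $\langle T\rangle$. Its quotient by $\langle T\rangle$ has area $c_0$ and embeds in $X$, so $c_0\le2\pi|\chi|$. Since $\varepsilon\ge s$, we have $K(X)\le4\cdot10^{13}\chi^2s^{-6}$.
\end{proof}

\begin{remark}
Vo \cite[Section 4]{Vo} gives examples showing that a uniform version of (2) needs a lower bound on the systole. When funnels are allowed, $d(X)$ is not bounded in terms of the topology and $s$, as one sees on a pair of pants with one cusp and two long boundary geodesics. Our threshold is then uniform over any family of surfaces on which $d(X)$ is bounded above and $\sys(X)$ is bounded away from zero.
\end{remark}

\begin{remark}
The proof also gives the length of $\gamma_k$. From $kc<t<(k+1)c_0$ we get $c<(1+1/k)c_0$. The values of $c$ form a discrete set, so $c=c_0$ for all sufficiently large $k$. Let $r_0$ be the least value of $t(g)$ over all normalizations and all $g$ with $c(g)=c_0$. For these $k$, \eqref{Twist} and Lemma \ref{Corkscrew} give
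\[
\ell(\gamma_k)=2\arccosh\frac{kc_0+r_0}{2}.
\]
On the thrice punctured sphere, $c_0=4$ and $r_0=2$, and we recover the value $2\arccosh(2k+1)$ of \cite{BPV,Shen}. For this surface $K(X)$ is about $10^{15}$. We have not tried to optimize the constant, and Shen \cite{Shen} obtains this length formula for all $k>1750$.
\end{remark}

\end{document}
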